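\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\p{\mathbb{P}}
\def\Bif{\mathrm{Bif}}
\def\Leb{\mathrm{Leb}}
\def\dd{\mathrm{d}}

\title[Dynamical pairs and Latt\`es maps]{Dynamical pairs and Latt\`es maps:\\
an elementary proof of Gauthier's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a non-isotrivial algebraic family of rational maps over a curve, with an
unstable marked point. Gauthier proved that the family consists of Latt\`es maps
if and only if the point bifurcates everywhere, and if and only if its bifurcation
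measure has a density which is continuous off a finite set. We give a short proof
of this theorem from classical one-variable dynamics. It uses no laminar currents,
and neither McMullen's rigidity theorem nor Zdunik's theorem. It also shows that
the measure need only be assumed non-singular.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Lambda$ be a connected Riemann surface. A \emph{dynamical pair} $(f,a)$
consists of a holomorphic family $(f_\lambda)_{\lambda\in\Lambda}$ of rational
maps of degree $d\geq2$ and of a holomorphic map $a:\Lambda\to\p^1$. We write
\[a_n(\lambda):=f_\lambda^n(a(\lambda)),\qquad n\geq0.\]
The \emph{bifurcation locus} $\Bif(f,a)$ is the closed set of parameters near
which $(a_n)$ fails to be normal, and the pair is \emph{unstable} when this set
is non-empty. The \emph{bifurcation measure} is $\mu_{f,a}:=\lim d^{-n}a_n^*\omega$,
where $\omega$ is the Fubini--Study form of mass $1$. The pair is \emph{algebraic}
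when $\Lambda$ is a smooth irreducible quasi-projective curve and $f$, $a$ are
morphisms. (A singular curve is to be replaced by its normalization.) The family
$f$ is \emph{isotrivial} when, over some branched cover of $\Lambda$, a holomorphic
family of M\"obius maps conjugates it to a constant family.

A parameter $\lambda_0$ is \emph{transversely prerepelling} if there are an integer
$n$ and a repelling periodic point $y(\lambda)$ of $f_\lambda$, holomorphic near
$\lambda_0$, such that $a_n-y$ has a simple zero at $\lambda_0$ in a chart of
$\p^1$. A rational map $f$ is a \emph{Latt\`es map} if $\Theta\circ L=f\circ\Theta$
for some elliptic curve $E$ and non-constant holomorphic maps $\Theta:E\to\p^1$ and
$L:E\to E$. Such an $L$ is affine, with $|L'|^2=d$, and it becomes a group
endomorphism when the origin is placed at one of its fixed points.

The equivalence of the first four assertions below is the main theorem of
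Gauthier's article \cite{G}. Our purpose is to give it a simpler proof.

\begin{Theorem}\label{tm:main}
For an unstable algebraic dynamical pair $(f,a)$ with $f$ non-isotrivial, each of
the following assertions implies all the others:
\begin{enumerate}
\item $\Bif(f,a)=\Lambda$;
\item the transversely prerepelling parameters form a dense subset of $\Lambda$;
\item $\mu_{f,a}$ is absolutely continuous, and its density is continuous off a
finite set;
\item $f_\lambda$ is a Latt\`es map for every $\lambda\in\Lambda$;
\item $\mu_{f,a}$ is not singular with respect to area.
\end{enumerate}
When they hold, the density of $\mu_{f,a}$ is real-analytic off a finite set.
\end{Theorem}

Assertion (5) comes at no extra cost. Whether non-singularity suffices is asked in
the last section of \cite{G}.

The proof in \cite{G} begins with a general density theorem for transversely
prerepelling parameters, obtained from polynomial-like maps \cite{DS} and from
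Dujardin's work on laminar currents \cite{Du}. It then adapts Tan Lei's similarity
theorem \cite{T} in order to apply Zdunik's theorem \cite{Z}. The same scheme is
followed for polynomials in \cite{FG}. The implication (1)$\Rightarrow$(4) uses
\cite{MS} and McMullen's theorem on stable algebraic families \cite{Mc}, which
rests on Thurston's rigidity theorem. Ji and Xie \cite{JX} have since proved
McMullen's theorem again, by way of non-archimedean dynamics.

None of these results is used here. We pass instead through the condition
\begin{equation}\tag{$*$}\label{star}
\text{the multipliers are constant in the family, and some Julia set
$J_{f_\lambda}$ is $\p^1$.}
\end{equation}
As a first step, we derive \eqref{star} from (1) by Montel's and Liouville's
theorems, and from (5) by a single rescaling. Under \eqref{star}, the maps
$f_\lambda$ are conjugate to each other by homeomorphisms of the sphere which
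preserve multipliers. The second step is a direct proof of the following statement.

\begin{Theorem}\label{tm:rigid}
Let $f$ be a rational map of degree $d\geq2$ with $J_f=\p^1$. Let $h$ be a
homeomorphism of $\p^1$ which conjugates $f$ to a rational map and preserves the
multiplier of every repelling cycle of $f$. Then $h$ is a M\"obius map or $f$ is a
Latt\`es map.
\end{Theorem}

The proof also shows that $h$ is $\R$-linear in linearizing coordinates. This gives
a formula for $\mu_{f,a}$, from which (2) and (3) can be read off. The density of
transversely prerepelling parameters thus comes last, and no general density
theorem is needed.

Several ideas are borrowed. The use of Liouville's theorem is McMullen's
\cite{Mc}. Rescaling was used by Mayer \cite{Ma} to recover Zdunik's theorem, and
Lemma~\ref{lm:zoom} is a parameter version of the rescaling by $d^{-n/2}$ of
Berteloot and Dupont \cite{BD}. The statement of Theorem~\ref{tm:rigid} is not new:
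it is contained in the marked multiplier spectrum rigidity of Ji and Xie \cite{JX},
which is the work closest to Section~\ref{sec:rigid}. The periodic points used in
Lemma~\ref{lm:fiber} are those of Eremenko and van Strien \cite{EvS}, and they are
also central in \cite{JX}. Recognizing a Latt\`es map from the symmetries of a
linearizing map is a classical method, see \cite{R,BL,Ma}. Finally,
Lemma~\ref{lm:torus} is a form of the known description of $\mu_{f,a}$ in Betti
coordinates, see e.g.\ \cite{DM}.

Section~\ref{sec:prelim} lists the classical facts on which we rely.
Section~\ref{sec:constant} establishes \eqref{star}, and Section~\ref{sec:rigid}
proves Theorem~\ref{tm:rigid}. The proof of Theorem~\ref{tm:main} is completed in
Section~\ref{sec:proof}.

\section{Dynamical preliminaries}\label{sec:prelim}

\subsection{The bifurcation measure of a dynamical pair}

We refer to \cite{De,DF} for the following construction. Over a small disk
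$U\subset\Lambda$, lift $f_\lambda$ to a holomorphic family of homogeneous
polynomial maps $F_\lambda$ of $\C^2$, and lift $a$ to $A:U\to\C^2\setminus\{0\}$.
The Green function $G_\lambda(v):=\lim d^{-n}\log\|F^n_\lambda(v)\|$ is continuous
and plurisubharmonic on $U\times(\C^2\setminus\{0\})$, and
\[G_\lambda(tv)=G_\lambda(v)+\log|t|,\qquad G_\lambda\circ F_\lambda=d\cdot G_\lambda,
\qquad \big|G_\lambda(v)-\log\|v\|\big|\leq C.\]
With the normalization $dd^c\log|z|=\delta_0$, one has
$\mu_{f,a}=dd^c\,G_\lambda(A(\lambda))$. This potential is continuous, so
$\mu_{f,a}$ has no atoms. For a constant family, $\mu_{f,a}=a^*\mu_f$, where
$\mu_f$ is the measure of maximal entropy. It has support $J_f$ and satisfies
$f^*\mu_f=d\cdot\mu_f$.

\begin{lemma}\label{lm:easy}
If $(f,a)$ is unstable, then $\mu_{f,a}\neq0$. Every transversely prerepelling
parameter lies in $\Bif(f,a)$.
\end{lemma}

\begin{proof}
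If $\mu_{f,a}=0$ on $U$, multiply $A$ by a non-vanishing holomorphic function so
that $G_\lambda(A(\lambda))=0$. Then
$e^{-C}\leq\|F_\lambda^n(A(\lambda))\|\leq e^C$, and $(a_n)$ is normal on $U$.

Suppose that $a_n-y$ has a simple zero at $\lambda_0$, where $y(\lambda_0)$ has
period $p$ and multiplier $\rho$, with $|\rho|>1$. Then $a_{n+kp}-y$ vanishes at
$\lambda_0$, with derivative $\rho^k(a_n-y)'(\lambda_0)\to\infty$. This rules out
normality. (It also shows that $n$ can be taken as large as we like.)
\end{proof}

\begin{lemma}\label{lm:torus}
Let $(f,a)$ be a dynamical pair over a disk $U$, and let $L$ be a holomorphic
self-map of degree $d$ of an elliptic curve $E$. Suppose that
$\Psi:U\times E\to\p^1$ and $\chi:U\to E$ are smooth maps with
\[f_\lambda(\Psi(\lambda,z))=\Psi(\lambda,L(z))\qquad\text{and}\qquad
a(\lambda)=\Psi(\lambda,\chi(\lambda)).\]
Then $\mu_{f,a}=\chi^*\eta$, where $\eta$ is the translation invariant $2$-form on
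$E$ whose integral is the degree of $\Psi(\lambda,\cdot)$.
\end{lemma}

\begin{proof}
As $U\times E$ retracts onto $E$, we have $\Psi^*\omega=\eta+\dd\xi$ for a smooth
$1$-form $\xi$. Put $\sigma_n(\lambda):=(\lambda,L^n(\chi(\lambda)))$, so that
$a_n=\Psi\circ\sigma_n$. Since $|L'|^2=d$, we have $\sigma_n^*\eta=d^n\chi^*\eta$,
and $\sigma_n^*\xi=O(d^{n/2})$ locally uniformly. Hence
$d^{-n}a_n^*\omega=\chi^*\eta+\dd(d^{-n}\sigma_n^*\xi)$ converges weakly to
$\chi^*\eta$.
\end{proof}

\subsection{Linearization and holomorphic motions}

Besides Montel's theorem, we use the following facts. The first two can be found in
\cite[\S\S4, 8, 14]{Mi}, and the third is the $\lambda$-lemma of \cite{MSS}.
\begin{itemize}
\item The repelling periodic points are dense in $J_f$, and so are the iterated
preimages of any point of $J_f$. If $J_f$ has an interior point, then $J_f=\p^1$.
In that case $f^n(V)=\p^1$ for every non-empty open set $V$ and all large $n$.
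\item If $x\in\C$ is a repelling point of period $p$ and multiplier $\rho$, there is
a unique holomorphic map $\phi:\C\to\p^1$ with $\phi(0)=x$, $\phi'(0)=1$ and
$f^p(\phi(z))=\phi(\rho z)$. This is the \emph{Poincar\'e function} of $x$. In a
holomorphic family, it depends holomorphically on the parameter.
\item A holomorphic motion of a subset of $\p^1$ extends to a holomorphic motion of
its closure, which is jointly continuous.
\end{itemize}

For a family $f$, consider the curve
$X_n:=\{(\lambda,z)\,;\ f_\lambda^n(z)=z\}$ and the holomorphic function
$m_n(\lambda,z):=(f_\lambda^n)'(z)$ on it. The projection $X_n\to\Lambda$ is proper
and finite, so each irreducible component of $X_n$ maps onto $\Lambda$. We say that
\emph{the multipliers are constant} if, for all $n$, the function $m_n$ is constant
on each component. From now on we write $J_\lambda:=J_{f_\lambda}$.

\begin{lemma}\label{lm:motion}
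Assume that the multipliers are constant, and fix a base point $\lambda_0$ in the
universal cover $\widetilde\Lambda$. There are homeomorphisms
$h_\lambda:J_{\lambda_0}\to J_\lambda$, $\lambda\in\widetilde\Lambda$, which
conjugate $f_{\lambda_0}$ to $f_\lambda$ and preserve the multipliers of repelling
cycles. Moreover $h_{\lambda_0}=\mathrm{id}$, and $h_\lambda(z)$ is holomorphic in
$\lambda$ and continuous in $(\lambda,z)$. In particular, if one Julia set is $\p^1$,
then all are.
\end{lemma}

\begin{proof}
The set $\{|m_n|>1\}$ is open and closed in $X_n$. By the implicit function theorem,
it is an unramified covering of $\Lambda$. So the repelling periodic points move
holomorphically and without collision over $\widetilde\Lambda$, and the
$\lambda$-lemma applies. The last claim holds because no proper subset of the
sphere is homeomorphic to the sphere.
\end{proof}

\section{Families with constant multipliers}\label{sec:constant}

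\subsection{Pairs which bifurcate everywhere}

\begin{proposition}\label{prop:bif}
If $(f,a)$ is algebraic and $\Bif(f,a)=\Lambda$, then \eqref{star} holds.
\end{proposition}

\begin{proof}
We claim that there are no non-empty open sets $U\subset\Lambda$ and $B\subset\p^1$
with $B\cap J_\lambda=\emptyset$ for all $\lambda\in U$. Suppose there are.
Shrinking $U$, follow three distinct repelling periodic points holomorphically over
$U$. Since $(a_n)$ is not normal on $U$, Montel's theorem gives an $n$ for which
$U':=U\cap a_n^{-1}(B)$ is non-empty. For $\lambda\in U'$, the orbit of $a(\lambda)$
stays out of $J_\lambda$, so it avoids our three points. By Montel's theorem again,
the sequence $(a_k)$ is normal on $U'$, a contradiction.

An attracting cycle of some $f_\lambda$ would provide such sets $U$ and $B$. Hence
$1/m_n$ is a bounded holomorphic function on the quasi-projective curve $X_n$, and
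by Liouville's theorem it is constant on each component. Thus
Lemma~\ref{lm:motion} applies, and $J_\lambda$ moves continuously. A point outside
some $J_\lambda$ would now also provide such sets $U$ and $B$, so $J_\lambda=\p^1$.
\end{proof}

\subsection{Pairs with a non-singular bifurcation measure}

\begin{definition}
A rational map $f$ is \emph{flat} if $g^*\mu_f=c\cdot\Leb$ for some holomorphic map
$g:\D\to\p^1$ and some constant $c>0$.
\end{definition}

Latt\`es maps are flat. Indeed, apply Lemma~\ref{lm:torus} to a constant family,
with $\Psi(\lambda,z)=\Theta(z)$ and with $\chi$ the restriction to $\D$ of the
covering $\C\to E$.

\begin{lemma}\label{lm:zoom}
If $\mu_{f,a}$ is not singular, then $f_\lambda$ is flat for all $\lambda$ in a set
of positive area.
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem, there is a set of positive area of parameters
with the following property: in a local coordinate centered at the parameter, the
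total variation of $\mu_{f,a}-c\cdot\Leb$ on $\D(0,r)$ is $o(r^2)$, for some $c>0$.
We show that $f_0$ is then flat.

Let $r_n:=d^{-n/2}$. The measures $\nu_n(B):=d^n\mu_{f,a}(r_nB)$ on $\D$ converge to
$c\cdot\Leb$ in total variation. So their potentials
$u_n(\zeta):=\int_\D\log|\zeta-w|\,\dd\nu_n(w)$ are uniformly bounded from above on
$\D$, and converge in $L^1(\D)$ to $u(\zeta):=\frac{c\pi}{2}(|\zeta|^2-1)$.

Put $A_n(\zeta):=F_{r_n\zeta}^n(A(r_n\zeta))$. Since
$G_\lambda\circ F_\lambda^n=d^nG_\lambda$, we have
$dd^c\,G_{r_n\zeta}(A_n(\zeta))=\nu_n$. After multiplying $A_n$ by a non-vanishing
holomorphic function, we may therefore assume that
\[G_{r_n\zeta}(A_n(\zeta))=u_n(\zeta)\qquad\text{on }\D.\]
Then $\|A_n\|\leq e^{u_n+C}$ is uniformly bounded, and a subsequence converges to a
holomorphic map $A_\infty:\D\to\C^2$. The function $\exp G_\lambda(v)$ extends
continuously by $0$ at $v=0$. Hence $\exp G_0(A_\infty)=\exp u$ almost everywhere,
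and so everywhere by continuity. Thus $A_\infty$ does not vanish, and it lifts a map
$g:\D\to\p^1$ with $g^*\mu_{f_0}=dd^cu=c\cdot\Leb$.
\end{proof}

\begin{proposition}\label{prop:flat}
If $f_\lambda$ is flat for all $\lambda$ in a set $S$ of positive area, then
\eqref{star} holds.
\end{proposition}

\begin{proof}
Fix $\lambda\in S$, and write $\mu:=\mu_{f_\lambda}$ and $g^*\mu=c\cdot\Leb$. The
open set $g(\D)$ lies in the support of $\mu$, so $J_\lambda=\p^1$. Replacing $g$ by
$f_\lambda^N\circ g$ and $c$ by $d^Nc$ with $N$ large, we may assume that $g$ is onto.

Let $x=g(\zeta)$ be a fixed point of $f_\lambda^n$, with multiplier $\rho$, and let
$k$ be the local degree of $g$ at $\zeta$. In a chart at $x$, we have
$\mu(\D(x,r))\sim c'r^{2/k}$ as $r\to0$, for some $c'>0$. As $x\in J_\lambda$, we
have $\rho\neq0$. So $f_\lambda^n$ is injective on small disks $\D(x,r)$, and it
multiplies their measure by $d^n$. Their images lie between disks of radii
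$(|\rho|\pm o(1))r$. It follows that $|\rho|^{2/k}=d^n$.

Thus, above $S$, the function $|m_n|$ takes its values in the countable set
$\{d^{j/2}\,;\ j\geq1\}$. If $m_n$ were non-constant on a component of $X_n$, the
points of this component where $|m_n|$ takes such a value would project to a set of
zero area. But this projection contains $S$.
\end{proof}

\section{Conjugacies which preserve multipliers}\label{sec:rigid}

In this section, $f$ is a single rational map with $J_f=\p^1$. A critical orbit meets
at most one cycle, so we can fix a repelling periodic point $x$ whose cycle meets no
critical orbit. Let $p$ be its period, $\rho$ its multiplier and $\phi$ its
Poincar\'e function. The identity $\phi(z)=f^{np}(\phi(\rho^{-n}z))$, for large $n$,
shows two things: $\phi$ has no critical point above the cycle of $x$, and $\phi$
maps some closed disk $K$ onto $\p^1$.

Call a homeomorphism $h$ of $\p^1$ \emph{admissible} if
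$\tilde f:=h\circ f\circ h^{-1}$ is rational and $h$ preserves the multiplier of
every repelling cycle of $f$. For such an $h$, let $\tilde\phi$ be the Poincar\'e
function of $\tilde f$ at $h(x)$. (We use affine coordinates in which $x$ and $h(x)$
are finite.) The germ $H:=\tilde\phi^{-1}\circ h\circ\phi$ at $0$ commutes with
multiplication by $\rho$. It therefore extends to a homeomorphism of $\C$ with
\[H(\rho z)=\rho H(z)\qquad\text{and}\qquad\tilde\phi\circ H=h\circ\phi.\]
We prove the following more precise form of Theorem~\ref{tm:rigid}.

\begin{proposition}\label{prop:rigid}
Assume that some admissible homeomorphism is not a M\"obius map.
\begin{itemize}
\item[(i)] The periods of $\phi$ form a lattice $\Omega$. The induced map
$\Theta:E:=\C/\Omega\to\p^1$ satisfies $\Theta\circ L=f\circ\Theta$ for an affine
self-map $L$ of $E$.
\item[(ii)] $\Theta$ has at most four critical values, and $f$ maps critical values
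of $\Theta$ to critical values of $\Theta$.
\item[(iii)] For every admissible $h$, the map $H$ is $\R$-linear.
\end{itemize}
\end{proposition}

\subsection{Local symmetries of the Poincar\'e function}

Let $h$ be any admissible homeomorphism.

\begin{lemma}\label{lm:fiber}
If $\phi(w)=x$, then $\tilde\phi'(H(w))=\phi'(w)\neq0$.
\end{lemma}

\begin{proof}
Near $w$, the functions $\phi(z)-\phi(\rho^{-n}z)$ converge uniformly to $\phi(z)-x$.
By Hurwitz's theorem, there are points $w_n\to w$ with
$\phi(w_n)=\phi(\rho^{-n}w_n)=:y_n$. Since $f^{np}(\phi(z))=\phi(\rho^nz)$, the point
$y_n$ is fixed by $f^{np}$, and
\[\rho^{-n}(f^{np})'(y_n)=\frac{\phi'(w_n)}{\phi'(\rho^{-n}w_n)}
\longrightarrow\phi'(w)\neq0.\]
In particular, $y_n$ is repelling for large $n$. We also have
$\tilde\phi(H(w_n))=\tilde\phi(\rho^{-n}H(w_n))=h(y_n)$, so the same computation
gives $\rho^{-n}(\tilde f^{np})'(h(y_n))\to\tilde\phi'(H(w))$. As $h$ is admissible,
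the two sequences agree for large $n$.
\end{proof}

A \emph{local symmetry} is a holomorphic map $\gamma:V\to\C$ with
$\phi\circ\gamma=\phi$, defined on a disk $V$ on which $\phi$ is injective.

\begin{lemma}\label{lm:sym}
If $\gamma$ is a local symmetry, then $\tilde\gamma:=H\circ\gamma\circ H^{-1}$ is
holomorphic on $H(V)$, and $\tilde\gamma'\circ H=\gamma'$.
\end{lemma}

\begin{proof}
The map $\phi$ is injective on $\gamma(V)$, so $\tilde\phi$ is injective on
$H(\gamma(V))$. As $\tilde\phi\circ\tilde\gamma=\tilde\phi$, the map $\tilde\gamma$
is holomorphic. Composing with $f^{np}$ and $\tilde f^{np}$, we get
\[\phi(\rho^n\gamma(z))=\phi(\rho^nz)\qquad\text{and}\qquad
\tilde\phi(\rho^n\tilde\gamma(z))=\tilde\phi(\rho^nz).\]
Take $z\in V$ with $f^{np}(\phi(z))=x$ for some $n$. Then $\phi$ sends both
$w:=\rho^nz$ and $w':=\rho^n\gamma(z)$ to $x$. Differentiate the first identity at $z$
and the second at $H(z)$. By Lemma~\ref{lm:fiber},
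\[\gamma'(z)=\frac{\phi'(w)}{\phi'(w')}
=\frac{\tilde\phi'(H(w))}{\tilde\phi'(H(w'))}=\tilde\gamma'(H(z)).\]
Such points $z$ are dense in $V$ because $J_f=\p^1$, and we conclude by continuity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

\subsubsection*{Step 1: every local symmetry is affine}
Let $h$ be admissible and not M\"obius, and suppose that $\gamma'$ is not constant.
By Lemma~\ref{lm:sym}, neither is $\tilde\gamma'$, and
$H=(\tilde\gamma')^{-1}\circ\gamma'$ on some non-empty open subset of $V$. So $h$ is
holomorphic on a non-empty open set $V'$. Choose $n$ with $f^n(V')=\p^1$. The relation
$h\circ f^n=\tilde f^n\circ h$ shows that $h$ is holomorphic off the critical values
of $f^n$, hence everywhere. Thus $h$ is a M\"obius map, a contradiction.

\subsubsection*{Step 2: $\phi$ is elliptic}
Let $\Gamma$ be the group of affine automorphisms $\gamma$ of $\C$ with
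$\phi\circ\gamma=\phi$. By Step~1, it acts transitively on every fiber of $\phi$
which contains no critical point. Its orbits are contained in fibers, so they have no
accumulation point. Hence $\Gamma$ contains no contraction, and it is a discrete
group of Euclidean isometries. Since $\phi(K)=\p^1$, the images of $K$ under $\Gamma$
cover all but countably many points of $\C$. So $\Gamma$ is cocompact, that is, it is
a plane crystallographic group. Its translations therefore form a lattice $\Omega$ of
finite index, and $\Theta:E\to\p^1$ is a Galois cover with group $\Gamma/\Omega$. If
$e_i\geq2$ are the local degrees above its critical values, the Riemann--Hurwitz
formula reads $\sum(1-1/e_i)=2$. So there are at most four critical values.

\subsubsection*{Step 3: $f$ lifts to an affine map}
As $f(x)$ is a regular value of $\phi$ and $f'(x)\neq0$, there is an invertible germ
$L$ at $0$ with $\phi\circ L=f\circ\phi$. Near $0$, we have
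\[\phi(L(\rho z))=f^{p+1}(\phi(z))=\phi(\rho L(z)).\]
By Step~1, this gives $L(\rho z)=\gamma(\rho L(z))$ for some $\gamma\in\Gamma$, whence
$L'(\rho z)=\gamma'\cdot L'(z)$. Setting $z=0$, we find $\gamma'=1$. Thus
$L'(z)=L'(\rho^{-n}z)\to L'(0)$, and $L$ is affine. The identity
$\phi\circ L=f\circ\phi$ now holds on $\C$. It shows that $L'\cdot\Omega\subset\Omega$,
so $L$ descends to $E$. It also shows that $L$ sends critical points of $\Theta$ to
critical points of $\Theta$. This proves (i) and (ii).

\subsubsection*{Step 4: $H$ is $\R$-linear}
Let $h$ be any admissible homeomorphism and let $\ell\in\Omega$. By
Lemma~\ref{lm:sym}, the continuous map $z\mapsto H(H^{-1}(z)+\ell)$ is holomorphic
with derivative $1$ off a discrete set, so it is a translation. In other words,
$H(z+\ell)=H(z)+H(\ell)$. Since $H$ commutes with $\rho$, this remains true for
$\ell$ in the dense set $\bigcup_n\rho^{-n}\Omega$. Being continuous, $H$ is additive,
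and hence $\R$-linear.\qed

\section{Proof of the main result and concluding remarks}\label{sec:proof}

\subsection{Proof of Theorem \ref{tm:main}}

Lemma~\ref{lm:easy} gives (2)$\Rightarrow$(1) and (3)$\Rightarrow$(5). By
Proposition~\ref{prop:bif}, assertion (1) implies \eqref{star}. By
Proposition~\ref{prop:flat}, so does (4), since Latt\`es maps are flat, and so does
(5), by Lemma~\ref{lm:zoom}. It remains to deduce (4), (3) and (2) from \eqref{star}.

\subsubsection*{Proof of \textup{(4)}}
Fix any parameter $\lambda_0$. The maps $h_\lambda$ of Lemma~\ref{lm:motion} are
admissible for $f_{\lambda_0}$. If they were all M\"obius maps, they would form a
holomorphic family trivializing $f$ over $\widetilde\Lambda$. This family would
descend to a finite cover of $\Lambda$, because only finitely many M\"obius maps
commute with $f_{\lambda_0}$. As $f$ is not isotrivial, this is impossible. Hence
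Proposition~\ref{prop:rigid} applies to $f_{\lambda_0}$, which is a Latt\`es map. We
keep the notation $x,\phi,E,\Theta,L$ for the objects attached to $f_{\lambda_0}$.

\subsubsection*{Proof of \textup{(3)}}
The pair being unstable, no two of the morphisms $a_n$ coincide. So the set
\[Z:=\bigcup_{0\leq i<j\leq4}\{\lambda\in\Lambda\,;\ a_i(\lambda)=a_j(\lambda)\}\]
is finite. Take $\lambda_0\notin Z$. The orbit of $a(\lambda_0)$ has at least five
points, so $a(\lambda_0)$ is a regular value of $\Theta$ by
Proposition~\ref{prop:rigid}(ii).

For $\lambda$ in a small disk $U$ around $\lambda_0$, let $\phi_\lambda$ be the
Poincar\'e function of $f_\lambda$ at $h_\lambda(x)$, and let $H_\lambda$ be the
homeomorphism of $\C$ attached to $h_\lambda$. By Proposition~\ref{prop:rigid}(iii),
we have $H_\lambda(z)=\alpha(\lambda)z+\beta(\lambda)\bar z$. The functions $\alpha$
and $\beta$ are holomorphic, because
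$H_\lambda(z)=\phi_\lambda^{-1}(h_\lambda(\phi(z)))$ is holomorphic in $\lambda$ for
small $z$. Therefore
\[\Psi(\lambda,z):=h_\lambda(\phi(z))
=\phi_\lambda\big(\alpha(\lambda)z+\beta(\lambda)\bar z\big)\]
defines a real-analytic map $U\times E\to\p^1$. It satisfies
$f_\lambda(\Psi(\lambda,z))=\Psi(\lambda,L(z))$ and $\Psi(\lambda_0,\cdot)=\Theta$.
After shrinking $U$, the implicit function theorem gives a real-analytic map
$\chi:U\to E$ with $a(\lambda)=\Psi(\lambda,\chi(\lambda))$, and with $D_z\Psi$
invertible along the graph of $\chi$. By Lemma~\ref{lm:torus},
\[\mu_{f,a}=\chi^*\eta\qquad\text{on }U.\]
So $\mu_{f,a}$ has a real-analytic density on $\Lambda\setminus Z$. As it has no
atoms, (3) follows, together with the last claim of the theorem.

\subsubsection*{Proof of \textup{(2)}}
Since $\mu_{f,a}\neq0$ and $\Lambda\setminus Z$ is connected, the density is non-zero
on a dense set of parameters. Let $\lambda_0$ be one of them. Then $\chi$ is a local
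diffeomorphism at $\lambda_0$. The repelling periodic points of $f_{\lambda_0}$ being
dense in $\p^1$, there are parameters $\lambda_1$ arbitrarily close to $\lambda_0$ for
which $\Theta(z_1)$, with $z_1:=\chi(\lambda_1)$, is such a point. Now
$y(\lambda):=\Psi(\lambda,z_1)=h_\lambda(\Theta(z_1))$ is a repelling periodic point
of $f_\lambda$. The function
\[a(\lambda)-y(\lambda)=\Psi(\lambda,\chi(\lambda))-\Psi(\lambda,z_1)\]
vanishes at $\lambda_1$, where its differential is
$D_z\Psi(\lambda_1,z_1)\circ D\chi(\lambda_1)\neq0$. Hence $\lambda_1$ is transversely
prerepelling, and the proof is complete.\qed

\subsection{Concluding remarks}

\subsubsection*{Holomorphic families}
Algebraicity was used twice: for Liouville's theorem in Proposition~\ref{prop:bif},
and to know that the discrete set $Z$ is finite. Consequently, for an unstable pair
over any connected Riemann surface, with $f$ non-isotrivial, assertions (4) and (5)
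are still equivalent. They imply (1), (2), and the real-analyticity of the density off
a discrete set. In the isotrivial case, $\mu_{f,a}$ is locally a pull-back of a fixed
measure of maximal entropy, and the equivalence of (4) and (5) is Zdunik's theorem.
This settles, in dimension one, the question of \cite{G} on non-singular bifurcation
measures.

\subsubsection*{Higher dimension}
The article \cite{G} also contains results on families of endomorphisms of $\p^k$,
including the general density theorem mentioned in the introduction. We do not reprove
them. Our arguments depend on Montel's theorem and on the $\lambda$-lemma, and they do
not apply as they stand when $k\geq2$.

\begin{thebibliography}{MSS}

\bibitem[BD]{BD}
F.~Berteloot and C.~Dupont.
Une caract\'erisation des endomorphismes de Latt\`es par leur mesure de Green.
\emph{Comment. Math. Helv.}, 80(2):433--454, 2005.

\bibitem[BL]{BL}
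F.~Berteloot and J.-J.~Loeb.
Une caract\'erisation g\'eom\'etrique des exemples de Latt\`es de $\p^k$.
\emph{Bull. Soc. Math. France}, 129(2):175--188, 2001.

\bibitem[De]{De}
L.~DeMarco.
Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity.
\emph{Math. Ann.}, 326(1):43--73, 2003.

\bibitem[DM]{DM}
L.~DeMarco and N.~M.~Mavraki.
Variation of canonical height and equidistribution.
\emph{Amer. J. Math.}, 142(2):443--473, 2020.

\bibitem[DS]{DS}
T.-C.~Dinh and N.~Sibony.
Dynamique des applications d'allure polynomiale.
\emph{J. Math. Pures Appl.}, 82(4):367--423, 2003.

\bibitem[Du]{Du}
R.~Dujardin.
The supports of higher bifurcation currents.
\emph{Ann. Fac. Sci. Toulouse Math.}, 22(3):445--464, 2013.

\bibitem[DF]{DF}
R.~Dujardin and C.~Favre.
Distribution of rational maps with a preperiodic critical point.
\emph{Amer. J. Math.}, 130(4):979--1032, 2008.

\bibitem[EvS]{EvS}
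A.~Eremenko and S.~van Strien.
Rational maps with real multipliers.
\emph{Trans. Amer. Math. Soc.}, 363(12):6453--6463, 2011.

\bibitem[FG]{FG}
C.~Favre and T.~Gauthier.
\emph{The arithmetic of polynomial dynamical pairs}.
Ann. of Math. Studies 214, Princeton University Press, 2022.

\bibitem[G]{G}
T.~Gauthier.
Dynamical pairs with an absolutely continuous bifurcation measure.
\emph{Ann. Fac. Sci. Toulouse Math.}, 32(2):203--230, 2023. arXiv:1810.02385.

\bibitem[JX]{JX}
Z.~Ji and J.~Xie.
Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics.
\emph{Forum Math. Pi}, 11:e11, 2023.

\bibitem[MSS]{MSS}
R.~Ma\~n\'e, P.~Sad, and D.~Sullivan.
On the dynamics of rational maps.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 16(2):193--217, 1983.

\bibitem[Ma]{Ma}
V.~Mayer.
Comparing measures and invariant line fields.
\emph{Ergodic Theory Dynam. Systems}, 22(2):555--570, 2002.

\bibitem[Mc]{Mc}
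C.~McMullen.
Families of rational maps and iterative root-finding algorithms.
\emph{Ann. of Math.}, 125(3):467--493, 1987.

\bibitem[MS]{MS}
C.~McMullen and D.~Sullivan.
Quasiconformal homeomorphisms and dynamics III.
\emph{Adv. Math.}, 135(2):351--395, 1998.

\bibitem[Mi]{Mi}
J.~Milnor.
\emph{Dynamics in one complex variable}, third edition.
Ann. of Math. Studies 160, Princeton University Press, 2006.

\bibitem[R]{R}
J.~F.~Ritt.
Periodic functions with a multiplication theorem.
\emph{Trans. Amer. Math. Soc.}, 23(1):16--25, 1922.

\bibitem[T]{T}
Tan Lei.
Similarity between the Mandelbrot set and Julia sets.
\emph{Comm. Math. Phys.}, 134(3):587--617, 1990.

\bibitem[Z]{Z}
A.~Zdunik.
Parabolic orbifolds and the dimension of the maximal measure for rational maps.
\emph{Invent. Math.}, 99(3):627--649, 1990.

\end{thebibliography}
\end{document}
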